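\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Poin}{\mathcal P}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmF}{Theorem F}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
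\newtheorem{example}[equation]{Example}

\title[Commutative group schemes as Picard schemes]{Commutative group schemes as Picard schemes of projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every commutative group scheme of finite type over an arbitrary field is the numerically trivial part $\Pic^\tau$ of the Picard scheme of a geometrically integral projective surface. This answers, over every field, Brion's question of which algebraic groups are Picard varieties. The surface is built from a presentation of a formal group by free formal groups on finite schemes. In terms of Hopf algebras, the same construction realizes the finite-dimensional modules over any finitely presented cocommutative Hopf algebra as the vector bundles on a projective variety that become trivial on its normalization.
\end{abstract}

\maketitle

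\section{Introduction}

Let $k$ be a field. We will use presentations of groups whose generators and relations are parametrized by finite schemes instead of finite sets:

\begin{defn}
A \emph{presentation} $P$ consists of finite $k$-schemes $Z$ and $W$, with $Z(k)\neq\emptyset$, and three morphisms $s,t,u\colon W\to Z$. For an associative $k$-algebra $\Lambda$, we put
\[
\Rep(P,\Lambda)=\{f\in(\Lambda\otimes_k\OO(Z))^\times \mid t^*f\cdot s^*f=u^*f\}.
\]
\end{defn}

A \emph{variety} is a separated, geometrically integral $k$-scheme of finite type. Three kinds of groups will occur:
\begin{itemize}
\item for a finite scheme $Z=\Spec R$, the affine group $T_Z$ with $T_Z(S)=\OO(Z\times S)^\times$. This is the direct image of $\Gm$ along $Z\to\Spec k$, and it is Cartier dual to the free formal group $\Fr(R)$ studied in \cite{bauer};
\item for a projective variety $X$, the first derived direct image of $\Gm$, which is the Picard scheme $\Pic_X$. The numerically trivial line bundles form an open subgroup scheme $\Pic^\tau_X$ of finite type \cite[\S9.6]{kleiman};
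\item formal groups that need not be commutative, which we treat as cocommutative Hopf algebras.
\end{itemize}

The groups $T_Z$ are very special. Over a perfect field of characteristic $p$, they depend only on the $p$-fold product of $R$ \cite{bauer}. Moreover, their unipotent part $U$ satisfies $\dim U\geq p\dim pU$; this is Eggert's conjecture, proved in \cite{am}. Our main result is that one cohomological degree higher, no restriction remains.

\begin{thmA}
Let $G$ be a commutative group scheme of finite type over $k$, and let $d\geq2$. There is a projective variety $X$ of dimension $d$ over $k$ such that
\[
\Pic^\tau_X\cong G.
\]
It can be chosen to have a rational point, to be smooth outside a closed subset of dimension $1$, and, if $d=2$, to be Cohen--Macaulay.
\end{thmA}

The field need not be perfect or infinite, and $G$ need not be smooth, connected, or affine.

Brion \cite{brion:picard} asked whether every connected commutative algebraic group is a Picard variety. He proved this over algebraically closed fields of characteristic $0$, using varieties with finitely many non-normal points. He also showed that in characteristic $p$ such varieties cannot produce the groups $\mathbb W_n$ of Witt vectors of length $n$ for large $n$, even up to isogeny. For finite $G$, the Godeaux--Serre construction gives smooth examples, cf.~\cite{raynaud}. To our knowledge, Theorem~A is new already for $\mathbb W_n$ with $n\geq4$.

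Neither dimension in the theorem can be lowered. For a curve, $\Pic^\tau$ is smooth and connected, and Brion's obstruction, which we prove in a sharp form in Prop.~\ref{prop:sharp}, rules out a finite singular locus.

There is a noncommutative counterpart, in which a formal group plays the role of a fundamental group:

\begin{thmF}
Let $H$ be a cocommutative Hopf algebra over $k$ that is finitely presented as an algebra. There is a projective variety $X$ with normalization $\nu\colon\PP^N\to X$ such that the tensor category of vector bundles $\EE$ on $X$ with $\nu^*\EE$ trivial is equivalent to that of finite-dimensional $H$-modules. The equivalence is given by the fiber at a rational point.
\end{thmF}

Suppose $k$ is algebraically closed. The bundles in Theorem~F are then exactly the numerically flat ones, because nefness can be tested on a finite cover and numerically flat bundles on $\PP^N$ are trivial \cite{langer}. So the $S$-fundamental group scheme of $X$ in the sense of \cite{langer} is the spectrum of the finite dual of $H$. In characteristic $0$, for instance, enveloping algebras give all simply connected semisimple groups.

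For group algebras, Theorem~F is an algebraic form of Simpson's theorem that every finitely presented group is the fundamental group of an irreducible complex projective variety \cite{simpson}; see also \cite{kapovich}. The idea of encoding generators and relations in the self-intersections of a variety comes from there. Here the self-intersections are allowed to be infinitesimal.

The proofs have an algebraic half and a geometric half:

\begin{lemma}\label{lemma:presentation}
For $H$ as in Theorem~F, there is a presentation $P$ such that $\OO(Z)^*$ is a subcoalgebra of $H$ generating $H$ as an algebra, and such that for every associative $k$-algebra $\Lambda$, restriction to $\OO(Z)^*$ is a bijection
\[
\Hom_{k\text{-}\mathrm{alg}}(H,\Lambda)\to\Rep(P,\Lambda).
\]
\end{lemma}

\begin{thm}\label{thm:realization}
For every presentation $P$ there is a projective variety $X$ with normalization $\nu\colon\PP^N\to X$ and a point $x_0\in X(k)$ with the following property. The fiber at $x_0$ defines a tensor equivalence from the vector bundles $\EE$ on $X$ with $\nu^*\EE$ trivial to the pairs $(M,f)$, where $M$ is a finite-dimensional vector space and $f\in\Rep(P,\End M)$.
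\end{thm}

Morphisms of pairs are linear maps intertwining the operators $f$, and the tensor product is $(M\otimes M',f\otimes_{\OO(Z)}f')$.

\begin{proof}[Proof of Theorem~F]
Apply Thm.~\ref{thm:realization} to the presentation of Lemma~\ref{lemma:presentation}. A pair $(M,f)$ is then an $H$-module. Morphisms agree because $\OO(Z)^*$ generates $H$. Tensor products agree because the product of $\OO(Z)$ is dual to the coproduct of $H$.
\end{proof}

For Theorem~A, we write $G$ as an extension of an abelian variety $A$ by an affine group $L$ and present $\OO(L)$. We replace $\PP^N$ by its product with the dual of $A$, and twist the self-intersections by translations that record the extension. The following Lefschetz theorem then allows us to cut the dimension down to $d$.

\begin{thm}\label{thm:lefschetz}
Let $V$ be a smooth projective variety with an ample line bundle $\OO(1)$, and suppose that $\Pic^\tau_V$ is an abelian variety. There is an $n_0$ such that $\Pic^\tau_V\to\Pic^\tau_X$ is an isomorphism for every complete intersection $X\subseteq V$ of dimension at least $2$ cut out by sections of line bundles $\OO(n_i)$ with all $n_i\geq n_0$.
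\end{thm}

Closely related theorems are in \cite{cs,cz}. Our complete intersections are usually not normal, so we include a direct proof, which assumes nothing about their singularities.

\subsection*{Overview}
Section~\ref{sec:presentations} proves Lemma~\ref{lemma:presentation} and interprets it in terms of free formal groups. Section~\ref{sec:ci} deals with complete intersections and proves Thm.~\ref{thm:lefschetz}. The varieties are constructed in Section~\ref{sec:pinching}, which ends with the proof of Thm.~\ref{thm:realization}. Section~\ref{sec:main} proves Theorem~A, shows that it is sharp, and deduces a realization result for Artin--Mazur formal groups.

\section{Presentations of formal groups}\label{sec:presentations}

If $K$ is a finite-dimensional cocommutative coalgebra and $Z=\Spec K^*$, then $\Lambda\otimes\OO(Z)$ is the algebra $\Hom_k(K,\Lambda)$ under convolution.

\begin{proof}[Proof of Lemma~\ref{lemma:presentation}]
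Every coalgebra is the union of its finite-dimensional subcoalgebras. Choose such a subcoalgebra $K_1\subseteq H$ containing $1$ and a set of algebra generators. The spans $K_j$ of the $j$-fold products of elements of $K_1$ form an increasing sequence of finite-dimensional subcoalgebras. Since $H$ is finitely presented, there is an $m\geq2$ such that the kernel of the surjection from the tensor algebra of $K_1$ to $H$ is generated by elements of degree at most $m$. Put
\[
Z=\Spec K_m^*,\qquad W=\Spec(K_1\otimes K_{m-1})^*,
\]
and let $s,t,u$ correspond to the coalgebra maps sending $a\otimes b$ to $\epsilon(a)b$, $a\epsilon(b)$, and $ab$, respectively. The grouplike element $1$ is a rational point of $Z$. By construction, $\Rep(P,\Lambda)$ consists of the convolution-invertible maps $f\colon K_m\to\Lambda$ with
\begin{equation}\label{eq:mult}
f(a)f(b)=f(ab)\qquad(a\in K_1,\ b\in K_{m-1}).
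\end{equation}

An algebra map $H\to\Lambda$ is convolution-invertible, the inverse being its composite with the antipode. It therefore restricts to such an $f$, and it is determined by $f$.

Conversely, let $f\in\Rep(P,\Lambda)$. Then $f(1)$ is a unit because $1$ is grouplike, and it is idempotent by \eqref{eq:mult}, so $f(1)=1$. By induction, $f(a_1\cdots a_j)=f(a_1)\cdots f(a_j)$ for $a_i\in K_1$ and $j\leq m$. Hence the algebra map on the tensor algebra defined by $f|_{K_1}$ factors through $f$ in degrees at most $m$. It kills the defining relations of $H$ and gives an algebra map $H\to\Lambda$ extending $f$.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $L$ be an affine commutative group scheme of finite type over $k$. There is a presentation and an exact sequence
\[
0\to L\to T_Z\xrightarrow{\ \delta\ }T_W,\qquad \delta(f)=s^*f\cdot t^*f\cdot(u^*f)^{-1}.
\]
\end{corollary}
\begin{proof}
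Apply Lemma~\ref{lemma:presentation} to $H=\OO(L)$ and commutative $\Lambda$. Restriction preserves convolution, so the bijection is an isomorphism of groups.
\end{proof}

Under Cartier duality, this says that the formal group dual to $L$ is the cokernel of the map $s+t-u\colon\Fr(\OO(W))\to\Fr(\OO(Z))$ of free formal groups.

\begin{example}
If $H$ is a group algebra, then $Z$ is a ball in a Cayley graph and $W$ is a set of triangular relations. If $L=\mathbb W_n$, then $Z$ and $W$ each have a single point, and the whole presentation is carried by their nilpotent functions.
\end{example}

\section{Picard schemes of complete intersections}\label{sec:ci}

We use Bertini's theorem in the following form. A smooth locally closed subvariety of dimension at least $2$ of a projective space over $k$ has a hypersurface section that is a smooth variety of dimension one less. For infinite $k$, see \cite[Thm.~6.3]{jouanolou}. For finite $k$, smooth sections have positive density \cite[Thm.~1.1]{poonen} and geometrically irreducible sections have density $1$ \cite[Thm.~1.1]{cp}.

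\begin{lemma}\label{lemma:bertini}
Let $V$ be a smooth projective variety with a very ample line bundle $\OO(1)$, let $Y\subset V$ be a nonempty closed subscheme, and let $\dim Y<d\leq\dim V$. For every $n_0$, there is a complete intersection $X\supset Y$ of dimension $d$ and degrees at least $n_0$ that is a variety and is smooth outside $Y$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $Y$, and take $n\geq n_0$ such that $I(n-1)$ is globally generated. The products of its sections with those of $\OO(1)$ are sections of $I(n)$ that define an immersion of $V-Y$ into a projective space. Apply Bertini's theorem there $\dim V-d$ times. The equations of the hypersurfaces pull back to sections of sheaves $I(n_i)$ with $n_i\geq n$. Their zero scheme $X$ contains $Y$, and $X-Y$ is a smooth variety of dimension $d$.

Every geometric component of $X$ has dimension at least $d$, so none lies in $Y$. Thus $X$ is a geometrically irreducible complete intersection. It is Cohen--Macaulay and generically smooth, hence geometrically reduced.
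\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lefschetz}]
We may assume that $k$ is algebraically closed. Put $r=\dim V$ and $\Omega=\Omega^1_V$. In characteristic $p$, let $F$ be the absolute Frobenius of $V$ and $\ZZ\subseteq F_*\Omega$ the subbundle of closed forms. The Cartier operator $\mathcal C$ gives an exact sequence of vector bundles
\begin{equation}\label{eq:cartier}
0\to\OO_V\to F_*\OO_V\xrightarrow{\ d\ }\ZZ\xrightarrow{\ \mathcal C\ }\Omega\to0.
\end{equation}
By Serre duality, we can choose $n_0\geq1$ such that $H^j(V,\EE(-n))=0$ for $j<r$ and $n\geq n_0$, where $\EE$ is $\OO_V$, $\Omega$, or (in characteristic $p$) $\ZZ$.

Let $X$ be cut out by $f_1,\dots,f_c$ of degrees $n_i\geq n_0$, with $1\leq c\leq r-2$, and let $I$ be its ideal. The Koszul resolution shows that $H^j(V,I\otimes\EE)=0$ for $j\leq r-c$. Therefore
\begin{equation}\label{eq:koszul}
H^j(V,\EE)\cong H^j(X,\EE|_X)\qquad(j=0,1)
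\end{equation}
for these bundles $\EE$. The same argument applies to $\EE=\OO(-n)$ and gives
\begin{equation}\label{eq:negative}
H^j(X,\OO_X(-n))=0\qquad(j=0,1;\ n\geq n_0).
\end{equation}

By \eqref{eq:koszul}, $H^0(X,\OO_X)=k$, and the restriction $\rho\colon\Pic^\tau_V\to\Pic^\tau_X$ is an isomorphism on Lie algebras. Its source is smooth. Comparing dimensions, its target is smooth too, and $\rho$ is \'etale with finite kernel and cokernel. The image of $\rho$ on $k$-points is divisible, hence a direct summand. It is therefore enough to show that
\[
\rho\colon\Pic(V)[\ell]\to\Pic(X)[\ell]
\]
is bijective for every prime $\ell$.

First let $\ell$ be invertible in $k$. The smooth variety $V-X$ is a union of $c$ affine open sets, so its \'etale cohomology with coefficients in $\mu_\ell$ vanishes above degree $r+c-1$. By Poincar\'e duality, its compactly supported cohomology vanishes in degrees at most $r-c$, in particular in degrees $1$ and $2$. Thus $H^1(V,\mu_\ell)\cong H^1(X,\mu_\ell)$, and the Kummer sequence gives the claim.

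Now let $\ell=p$ be the characteristic. Let $\tilde X=F^{-1}(X)$ be the thickening of $X$ defined by $f_1^p,\dots,f_c^p$, and let $J\subset\OO_{\tilde X}$ be the ideal of $X$. The quotient $J^m/J^{m+1}$ is the sum of the sheaves $\OO_X(-\sum a_in_i)$ with $0\leq a_i<p$ and $\sum a_i=m$. By \eqref{eq:negative}, $H^0(\tilde X,\OO_{\tilde X})=k$ and $\Pic(\tilde X)\to\Pic(X)$ is injective.

The sequence \eqref{eq:cartier} stays exact when restricted to $X$, and $\ZZ|_X$ stays a subbundle of $(F_*\Omega)|_X=\Omega|_{\tilde X}$. This gives an exact sequence of Zariski sheaves
\[
1\to\OO_X^\times\xrightarrow{\ F^*\ }\OO_{\tilde X}^\times\xrightarrow{\ \dlog\ }\ZZ|_X.
\]
Let $\mathcal Q$ be the image of $\dlog$. As $F^*$ is bijective on global sections,
\[
H^0(X,\mathcal Q)\cong\ker\bigl(F^*\colon\Pic(X)\to\Pic(\tilde X)\bigr)=\Pic(X)[p].
\]
The last equality holds because the composite of $F^*$ with the injection $\Pic(\tilde X)\to\Pic(X)$ is multiplication by $p$. Logarithmic forms are fixed by $\mathcal C$, so we have obtained an injection
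\[
e_X\colon\Pic(X)[p]\hookrightarrow\{\omega\in H^0(X,\ZZ|_X)\mid\mathcal C\omega=\omega\text{ in }\Omega|_X\}.
\]
The corresponding map $e_V$ for the smooth variety $V$ is bijective by Cartier's theorem \cite[III.4.14]{milne}. By \eqref{eq:koszul}, restriction identifies the targets of $e_V$ and $e_X$, and then $e_V=e_X\circ\rho$. Since $e_V$ is bijective and $e_X$ is injective, $\rho$ is bijective.
\end{proof}

\section{Pinching along a presentation}\label{sec:pinching}

We recall Ferrand's results \cite[Thm.~2.2, Thm.~5.4, Prop.~5.6]{ferrand}. Let $X'$ and $Y$ be projective $k$-schemes, $Y'\subseteq X'$ a closed subscheme, and $\pi\colon Y'\to Y$ a finite morphism with $\OO_Y\to\pi_*\OO_{Y'}$ injective. The \emph{pinching} $X=X'\amalg_{Y'}Y$ exists as a proper $k$-scheme, with $Y$ as a closed subscheme. The map $\nu\colon X'\to X$ is finite, surjective, and an isomorphism over $X-Y$, and
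\begin{equation}\label{eq:ferrand}
\OO_X=\nu_*\OO_{X'}\times_{\pi_*\OO_{Y'}}\OO_Y.
\end{equation}
This description persists after base change to any $k$-scheme $S$, since $S$ is flat over $k$. \emph{Milnor patching} is the resulting tensor equivalence between vector bundles on $X_S$ and triples $(\EE,\NN,\psi)$, where $\EE$ and $\NN$ are vector bundles on $X'_S$ and $Y_S$, and $\psi\colon\pi^*\NN\to\EE|_{Y'_S}$ is an isomorphism.

We note two consequences:
\begin{itemize}
\item If $X'$ is a variety then so is $X$, because $\OO_X\subseteq\nu_*\OO_{X'}$.
\item If the restriction to $Y'$ of some ample line bundle on $X'$ is pulled back from $Y$, then $X$ is projective. Indeed, the bundle descends to $X$, and ampleness can be tested on a finite cover. In dimension $1$, projectivity is automatic.
\end{itemize}

For the rest of this section, fix a presentation $P$, an abelian variety $B$ (possibly zero), and a morphism $\alpha\colon Z\to B$ with
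\begin{equation}\label{eq:alpha}
\alpha s+\alpha t=\alpha u\quad\text{in }B(W).
\end{equation}
We will construct a variety with a family of double curves parametrized by $Z$ and a family of triple points parametrized by $W$.

Map the finite scheme $\Spec k\amalg W\amalg W\amalg W$ to $B$ by $(0,0,\alpha s,0)$, and embed it in a projective space of positive dimension. Lemma~\ref{lemma:bertini}, applied in the product of $B$ with that space, gives a geometrically integral projective curve $C$ containing it. So we have a morphism $\gamma\colon C\to B$, a point $o\in C(k)$, and disjoint closed immersions $c_1,c_2,c_3\colon W\to C$ with
\[
\gamma(o)=0,\qquad\gamma c_1=0,\qquad\gamma c_2=\alpha s,\qquad\gamma c_3=0.
\]
Put $D=Z\times C$. It receives three disjoint closed immersions from $W$,
\[
j_1=(s,c_1),\qquad j_2=(t,c_2),\qquad j_3=(u,c_3).
\]
Let $Y$ be the pinching of $D$ that identifies these three copies of $W$. Let $Y'$ be the pinching of $D\amalg D$ that identifies its six copies of $W$ in pairs, in such a way that the two maps $i_0,i_1\colon D\to Y'$ satisfy
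\begin{equation}\label{eq:triangle}
i_0j_1=i_0j_3,\qquad i_1j_1=i_0j_2,\qquad i_1j_2=i_1j_3.
\end{equation}
The fold map $D\amalg D\to D$ induces a finite morphism $\pi\colon Y'\to Y$. The sheaf $\OO_Y$ embeds in the direct image of $\OO_D$, and $D\to Y$ factors through $\pi$. Hence $\OO_Y\to\pi_*\OO_{Y'}$ is injective.

Define $g_0,g_1\colon D\to B$ by
\[
g_0(z,y)=\gamma(y),\qquad g_1(z,y)=\gamma(y)+\alpha(z).
\]
Then $g_0j_1=0=g_0j_3$ and $g_1j_1=\alpha s=g_0j_2$, while $g_1j_2=g_1j_3$ is the equation \eqref{eq:alpha}. So there is a morphism $g\colon Y'\to B$ with $gi_0=g_0$ and $gi_1=g_1$.

Choose a very ample line bundle $\theta$ on $B$ and an ample line bundle $\mathcal H$ on $Y$. For large $m$, the bundle $\pi^*\mathcal H^m\otimes g^*\theta^{-1}$ is very ample and embeds $Y'$ in some $\PP^N$. We may take $N$ as large as we like. Together with $g$, this gives a closed immersion
\[
Y'\hookrightarrow V=B\times\PP^N,
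\]
and the very ample bundle $\OO_V(1)=\theta\boxtimes\OO(1)$ restricts to $\pi^*\mathcal H^m$ on $Y'$.

Finally, let $X'\subseteq V$ be any closed subvariety of dimension at least $2$ that contains $Y'$, and put
\begin{equation}\label{eq:X}
X=X'\amalg_{Y'}Y.
\end{equation}
By the two consequences noted above, $X$ is a projective variety. Choose $e\in Z(k)$ and put $x_0=i_0(e,o)$. This is a rational point of $X'$ lying over $0\in B$. We use the same name for its image in $X$.

\begin{lemma}\label{lemma:bundles}
For every $k$-scheme $S$, pullback along $\nu$ gives a tensor equivalence from the vector bundles on $X_S$ to the pairs $(\EE,\phi)$, where $\EE$ is a vector bundle on $X'_S$ and $\phi\colon i_0^*\EE\to i_1^*\EE$ is an isomorphism on $D_S$ whose restrictions $\phi_n=j_n^*\phi$ satisfy
\begin{equation}\label{eq:cocycle}
\phi_2\circ\phi_1=\phi_3.
\end{equation}
\end{lemma}
Sources and targets in \eqref{eq:cocycle} match by \eqref{eq:triangle}.
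\begin{proof}
Apply Milnor patching to $X$, to $Y$, and to $Y'$. A bundle on $X_S$ is a triple $(\EE,\NN,\psi)$. The bundle $\NN$ amounts to bundles $\NN_D$ on $D_S$ and $\NN_W$ on $W_S$, with isomorphisms $\beta_n\colon\NN_W\to j_n^*\NN_D$ for $n=1,2,3$. The isomorphism $\psi$ amounts to two isomorphisms $\psi_a\colon\NN_D\to i_a^*\EE$, $a=0,1$, that agree along \eqref{eq:triangle}. With the notation $\psi_{an}=j_n^*\psi_a\circ\beta_n$, this agreement reads
\[
\psi_{01}=\psi_{03},\qquad\psi_{11}=\psi_{02},\qquad\psi_{12}=\psi_{13}.
\]
Use $\psi_0$ to identify $\NN_D$ with $i_0^*\EE$, use $\beta_1$ to identify $\NN_W$ with $j_1^*i_0^*\EE$, and put $\phi=\psi_1$. The three equations become
\[
\beta_3=\mathrm{id},\qquad\beta_2=\phi_1,\qquad\phi_2\beta_2=\phi_3\beta_3.
\]
The first two determine $\beta_2$ and $\beta_3$, and the third is then \eqref{eq:cocycle}. Under the same identifications, a morphism of triples is determined by its component on $\EE$, and the only condition on that component is that it commute with $\phi$. All identifications respect tensor products.
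\end{proof}

\begin{lemma}\label{lemma:cm}
If $X'$ is a Cohen--Macaulay surface, then so is $X$.
\end{lemma}
\begin{proof}
By \eqref{eq:ferrand}, $\nu_*\OO_{X'}/\OO_X\cong\pi_*\OO_{Y'}/\OO_Y$. Consider the map $i_1^*-i_0^*$ from $\pi_*\OO_{Y'}$ to the direct image of $\OO_D$. By \eqref{eq:triangle}, its kernel consists of the functions on $D$ that agree along $j_1$, $j_2$, and $j_3$, so it is $\OO_Y$. As $D=Z\times C$ has no embedded points, $\nu_*\OO_{X'}/\OO_X$ has depth at least $1$ at every closed point. Since $\nu_*\OO_{X'}$ has depth $2$ there, so does $\OO_X$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:realization}]
Take $B=0$ and $X'=\PP^N$ with $N\geq2$. Then $\nu$ is finite and birational, so it is the normalization. A trivial bundle on $\PP^N$ is canonically $M\otimes\OO$, where $M$ is its fiber at $x_0$. Since $H^0(D,\OO_D)=\OO(Z)$, an isomorphism $\phi$ as in Lemma~\ref{lemma:bundles} is an element $f\in(\End M\otimes\OO(Z))^\times$. Its restrictions are $\phi_1=s^*f$, $\phi_2=t^*f$, and $\phi_3=u^*f$. Thus \eqref{eq:cocycle} says that $f\in\Rep(P,\End M)$.
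\end{proof}

\section{The Barsotti--Weil formula and proof of the main theorem}\label{sec:main}

Exact sequences of group functors are understood in the fppf topology. The first lemma is a standard form of Chevalley's theorem.

\begin{lemma}\label{lemma:chevalley}
Every commutative group scheme $G$ of finite type over $k$ is an extension $0\to L\to G\to A\to0$ of an abelian variety $A$ by an affine group scheme $L$.
\end{lemma}
\begin{proof}
By \cite[Thms.~1 and 2]{brion:structure}, $G$ has an affine subgroup scheme with proper quotient $Q$, and $Q$ has an abelian subvariety $A$ with $Q/A$ finite. Let $n\geq1$ kill $Q/A$. Then $n\colon Q\to A$ is an epimorphism with finite kernel. The kernel of $G\to Q\to A$ is an extension of a finite group scheme by an affine one, so it is affine.
\end{proof}

Let $B$ be the dual of an abelian variety $A$. The Poincar\'e bundle associates to each $x\in A(S)$ a line bundle $\Poin_x$ on $B_S$, rigidified along $0$, and this identifies $A$ with $\Pic^\tau_B$ \cite[\S\S8, 13]{mumford}. There are unique rigidified isomorphisms
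\begin{equation}\label{eq:biextension}
\Poin_{x+y}\cong\Poin_x\otimes\Poin_y\quad\text{and}\quad
(\mathrm{pr}_1+\mathrm{pr}_2)^*\Poin_x\cong\mathrm{pr}_1^*\Poin_x\otimes\mathrm{pr}_2^*\Poin_x,
\end{equation}
the second one on $(B\times B)_S$.

For a finite $k$-scheme $Z$ and $\alpha\in B(Z)$, let $E_\alpha$ be the functor that sends a $Z$-scheme $S$ to the set of pairs consisting of a point $x\in A(S)$ and a trivialization of the line bundle $\alpha^*\Poin_x$ on $S$. The first isomorphism in \eqref{eq:biextension} makes $E_\alpha$ an extension of $A_Z$ by $\Gm$. The Barsotti--Weil formula \cite[III.18.1]{oort} states that
\begin{equation}\label{eq:bw}
B(Z)\to\Ext^1_Z(A_Z,\Gm),\qquad\alpha\mapsto E_\alpha,
\end{equation}
is an isomorphism of groups, natural in $Z$.

\begin{proof}[Proof of Theorem~A]
Write $G$ as in Lemma~\ref{lemma:chevalley}, let $B$ be the dual of $A$, and present $L$ as in Cor.~\ref{cor:affine}. The inclusion $L\subseteq T_Z$ is a character $\chi\colon L_Z\to\mathbb G_{m,Z}$ with $s^*\chi\cdot t^*\chi=u^*\chi$. By \eqref{eq:bw}, the pushout of $G_Z$ along $\chi$ is isomorphic to $E_\alpha$ for a unique $\alpha\in B(Z)$. Pushouts are additive in the character and commute with base change, so $\alpha$ satisfies \eqref{eq:alpha}.

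Carry out the construction of Section~\ref{sec:pinching} with these data and $N\geq d$. We have $\Pic^\tau_V=\Pic^\tau_B=A$. By Lemma~\ref{lemma:bertini} and Thm.~\ref{thm:lefschetz}, we can choose for $X'$ a complete intersection variety of dimension $d$ that contains $Y'$, is smooth outside $Y'$, and whose projection $q\colon X'\to B$ induces an isomorphism $A\cong\Pic^\tau_{X'}$. The variety $X$ of \eqref{eq:X} has the rational point $x_0$ and is smooth outside the curve $Y$. If $d=2$, it is Cohen--Macaulay by Lemma~\ref{lemma:cm}. It remains to compute $\Pic^\tau_X$.

Define a sheaf of abelian groups, under tensor product, by
\[
E(S)=\{(x,\phi)\mid x\in A(S),\ \phi\colon g_0^*\Poin_x\xrightarrow{\sim}g_1^*\Poin_x\text{ on }D_S\}.
\]
Since $H^0(C,\OO_C)=k$, the kernel of $E\to A$ is $T_Z$. The automorphism $\phi_3^{-1}\phi_2\phi_1$ of a line bundle on $W_S$ is a unit, and this defines a homomorphism
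\[
h\colon E\to T_W,\qquad h|_{T_Z}=\delta.
\]

We first show that $\Pic^\tau_X\cong\ker h$. The $S$-points of $\Pic_X$ are the isomorphism classes of line bundles on $X_S$ rigidified along $x_0$. Since $\nu$ is finite and surjective, such a bundle is numerically trivial on the geometric fibers if and only if its pullback to $X'_S$ is. In that case, the pullback is isomorphic to $q^*\Poin_x$ for a unique $x\in A(S)$, by a unique rigidified isomorphism. As $qi_0=g_0$ and $qi_1=g_1$, Lemma~\ref{lemma:bundles} now identifies $\Pic^\tau_X(S)$ with the group of those $(x,\phi)\in E(S)$ that satisfy \eqref{eq:cocycle}, naturally in $S$. This group is $(\ker h)(S)$.

Next we map $G$ to $E$. By the second isomorphism in \eqref{eq:biextension}, the bundle $g_1^*\Poin_x\otimes g_0^*\Poin_x^{-1}$ on $Z\times C\times S$ is the pullback of $\alpha^*\Poin_x$ from $Z\times S$. Therefore restriction to $Z\times\{o\}\times S$ is a bijection from the isomorphisms $\phi$ to the trivializations of $\alpha^*\Poin_x$. It respects tensor products, so
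\[
E(S)\cong A(S)\times_{A(Z\times S)}E_\alpha(Z\times S)
\]
as groups. The pushout map $G_Z\to E_\alpha$ thus defines a homomorphism $\iota\colon G\to E$ over $A$, which restricts to the given inclusion $L\subseteq T_Z$.

The composite $h\iota$ vanishes on $L=\ker\delta$, so it factors through a homomorphism $A\to T_W$. This homomorphism is trivial, because $A$ is an abelian variety and $T_W$ is affine. Hence $\iota$ maps $G$ to $\ker h$. The kernel of $\ker h\to A$ is $\ker\delta=L$, on which $\iota$ is the identity, and $G\to A$ is an epimorphism. By the five lemma, $\iota\colon G\to\ker h$ is an isomorphism.
\end{proof}

The non-normal curve cannot be avoided. The following is a quantitative version of the obstruction found in \cite{brion:picard}, from which we take the reduction to unit groups.

\begin{prop}\label{prop:sharp}
Let $k$ be algebraically closed of characteristic $p$, and let $X$ be a projective variety with finitely many non-normal points. Suppose that $U=(\Pic^0_X)_{\mathrm{red}}$ is unipotent and not killed by $p^r$, where $r\geq1$. Then $\dim U\geq\lfloor p^r/2\rfloor+1$, and this bound is attained by a curve.
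\end{prop}
\begin{proof}
The variety $X$ is the pinching of its normalization $X'$ along the map of conductor subschemes $Y'=\Spec R'\to Y=\Spec R$, where $R\subseteq R'$ are finite-dimensional algebras. By Milnor patching, the kernel of $\Pic_X\to\Pic_{X'}$ is the smooth connected group $T_{Y'}/T_Y$. Since $\Pic^0_{X'}$ is proper \cite[Thm.~9.5.4]{kleiman}, this kernel is $U$. In particular, $\dim U=\dim R'/R$.

The maximal torus of $T_{Y'}$ maps trivially to $U$, so every point of $U$ is represented by some $1+y$ with $y\in R'$ nilpotent. By assumption, we can choose $y$ with $y^{p^r}\notin R$. Take a linear form $\lambda$ on $R'$ that vanishes on $R$ but not on $y^{p^r}$, and let $m\geq p^r$ be maximal with $\lambda(y^m)\neq0$. The matrix $(\lambda(y^{i+j}))_{0\leq i,j\leq m}$ is invertible, so the bilinear form $\lambda(ab)$ on $R'$ has rank greater than $p^r$. The form vanishes on $R\times R$, so its rank is at most $2\dim R'/R$. This proves the bound.

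For equality, take the projective rational curve whose only singularity is that of $\Spec k[y^n\mid n>p^r/2,\ n\neq p^r]$. Its group $U$ has dimension $\lfloor p^r/2\rfloor+1$, and the class of $1+y$ is not killed by $p^r$.
\end{proof}

The group $\mathbb W_n$ has dimension $n$ and is not killed by $p^{n-1}$. So a variety with Picard variety $\mathbb W_n$ is non-normal along a curve whenever $n\geq4$, and already for $n\geq2$ if $p\geq5$.

We close with the higher cohomological degrees. The Artin--Mazur functors \cite{artin-mazur} of a projective scheme $X$ are defined on local Artinian $k$-algebras $R$ with residue field $k$ by
\[
\Phi^n_X(R)=H^n_{\mathrm{\acute et}}(X,1+\OO_X\otimes\mathfrak m_R).
\]
Thus $\Phi^1_X$ is the formal completion of $\Pic_X$, and $\Phi^2_X$ is the formal Brauer group.

\begin{corollary}\label{cor:artinmazur}
Let $G$ be a commutative group scheme of finite type over $k$, with formal completion $\hat G$ at the identity, and let $n\geq2$. There is a rational projective variety $X$ with $\Phi^i_X=0$ for $0<i<n$ and $\Phi^n_X\cong\hat G$.
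\end{corollary}
\begin{proof}
Let $X\subseteq\PP^M$ be a projective variety with a rational point $x$. The union $X\vee X$ of $X\times\{x\}$ and $\{x\}\times X$ in $\PP^M\times\PP^M$ has a fold map to $X$, along which $\OO(1)$ pulls back to $\OO(1,1)$. Pinching along this map gives a rational projective variety $\Sigma X$ with a rational point. From \eqref{eq:ferrand} we get a Mayer--Vietoris sequence
\[
\cdots\to\Phi^i_{\Sigma X}\to\Phi^i_{\PP^M\times\PP^M}\oplus\Phi^i_X\to\Phi^i_{X\vee X}\to\Phi^{i+1}_{\Sigma X}\to\cdots.
\]
For $i=0$, the map to $\Phi^0_{X\vee X}(R)=1+\mathfrak m_R$ is onto. For $i>0$, filtering by the powers of $\mathfrak m_R$ shows that $\Phi^i_{\PP^M\times\PP^M}=0$, and the map to $\Phi^i_{X\vee X}=\Phi^i_X\oplus\Phi^i_X$ is the diagonal up to sign. Hence $\Phi^1_{\Sigma X}=0$ and $\Phi^{i+1}_{\Sigma X}\cong\Phi^i_X$ for $i>0$. Apply $\Sigma$ to the variety of Theorem~A a total of $n-1$ times.
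\end{proof}

\end{document}
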